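\documentclass[12pt]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\core}{(\B^{\mathrm{fd}})^{\times}}
\newcommand{\Fun}{\mathrm{Fun}^{\mathrm{sm}}}
\newcommand{\FD}{\mathrm{2D}^{r}}
\newcommand{\Bordfr}{\mathrm{Bord}_{2,1,0}^{\mathrm{fr}}}
\newcommand{\Bordr}{\mathrm{Bord}_{2,1,0}^{r\textrm{-spin}}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\btimes}{\mathbin{\square}}
\newcommand{\pp}{{+}}
\newcommand{\mm}{{-}}
\newcommand{\lra}{\longrightarrow}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
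\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Fully extended $\boldsymbol{r}$-spin TQFTs\\ from framed ones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the $r$-spin cobordism hypothesis for weak 2-categories, a theorem of Carqueville and Szegedy. For every $r\geqslant 1$ and every target, it identifies the 2-groupoid of fully extended $r$-spin TQFTs with that of $\Spin_2^r$-homotopy fixed points, that is, of fully dualisable objects whose Serre automorphism~$S$ comes with an isomorphism $S^r\cong 1$.

We deduce this directly from the framed cobordism hypothesis, by removing discs from an $r$-spin surface until the rest can be framed. The deduction needs no presentation of a bordism 2-category and no classification of $r$-spin structures. The oriented case is not an input, but comes out as $r=1$.
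\end{abstract}

\tableofcontents

\section{Introduction and summary}

The rotation group $\SO_2$ has a connected $r$-fold cover $\Spin_2^r$ for every integer $r\geqslant 1$, and an $r$-spin structure on a surface is a lift of the structure group of its tangent bundle to this cover. Orientations are the case $r=1$, and the spin structures needed to describe fermions are the case $r=2$. A framing induces an $r$-spin structure for every~$r$. Conversely, every $r$-spin structure on a compact surface is induced by a framing away from finitely many points.

A fully extended topological quantum field theory (TQFT) is a symmetric monoidal functor on a higher category of bordisms with some such tangential structure. The cobordism hypothesis of Baez and Dolan \cite{BD}, in the form given to it by Lurie, says that framed TQFTs correspond to fully dualisable objects of the target, and TQFTs with other structure groups to homotopy fixed points among these objects. A proof for $(\infty,n)$-categories is sketched in \cite{Lu}.

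In dimension~2, with a symmetric monoidal weak 2-category~$\B$ as target, there are explicit proofs. Pstr\k{a}gowski \cite{Ps} showed that framed TQFTs form the 2-groupoid $\core$ of fully dualisable objects. The oriented case was settled in \cite{HSV,HV,He}, on the basis of Schommer-Pries's presentation of the oriented bordism 2-category \cite{SP}. Extended spin TQFTs were studied in \cite{Gu}, and non-extended $r$-spin TQFTs were classified in \cite{SS}.

\subsubsection*{\texorpdfstring{$\boldsymbol{r}$}{r}-spin cobordism hypothesis}

Write $S_\alpha$ for the Serre automorphism of a fully dualisable object~$\alpha$, and $\FD(\core)$ for the 2-groupoid of pairs $(\alpha,\theta)$ with $\theta\colon S_\alpha^r\cong 1_\alpha$ (Section~\ref{subsec:fixed}). The $r$-spin bordism 2-category contains such a pair $(\pp,\vartheta)$. The purpose of this paper is to give a new proof (Theorem~\ref{thm:CH}) of the following result of Carqueville and Szegedy \cite{CS}.

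\medskip
\noindent
\textbf{Theorem ($\boldsymbol{r}$-spin cobordism hypothesis).}
For every symmetric monoidal 2-category~$\B$ and every $r\geqslant 1$ there are equivalences of 2-groupoids
\[
\Fun\big(\Bordr,\B\big)\;\cong\;\big[\core\big]^{\Spin_2^r}\;\cong\;\FD\big(\core\big)
\]
whose composite sends a TQFT~$\zz$ to $(\zz(\pp),\zz(\vartheta))$.

\medskip

The proof in \cite{CS}, which is the only earlier one for general~$r$ that we know of in this setting, goes through a presentation of $\Bordr$. It first turns the oriented cobordism hypothesis into a new presentation of the oriented bordism 2-category, using a 3-categorical Yoneda lemma. It then describes $r$-spin structures on surfaces with corners by holonomies along a system of curves, decomposes each surface into generators adapted to these curves, and lifts sequences of relations from the oriented to the $r$-spin setting.

\subsubsection*{Punctures}

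Our proof has none of these steps. Given a framed TQFT, we turn $\theta$ and~$\theta^{-1}$ into states $e_+$ and~$e_-$ on two framed circles, each of which bounds an $r$-spin disc. To evaluate an $r$-spin bordism, we remove such discs until the remainder can be framed, and insert $e_\pm$ at the punctures. The result does not depend on the choices, for three reasons:
\begin{itemize}
\item A pair of opposite punctures can be created anywhere, because $\theta\circ\theta^{-1}=1$.
\item The positions of the punctures are irrelevant, because discs in a connected surface can be moved by isotopies.
\item Two framings of the remainder differ by $r$-fold twists along circles. These twists are the components of a monoidal transformation whose value on the point is~$S^r$. By the framed cobordism hypothesis, $\theta$ trivialises the whole transformation.
\end{itemize}
This is carried out in Section~\ref{subsec:proof}.

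Several of the ideas have precedents. Concentrating the obstruction to a framing at points is the classical idea behind the Poincar\'e--Hopf theorem. Describing a point singularity by a state on the surrounding circle is standard in field theory, cf.\ \cite[Sect.\,4.3]{Lu}. The transformation in the third item is the $r$-fold rotation of framings, from the $\SO_2$-action of \cite{Lu} and \cite[Sect.\,5]{HV}, and its triviality on circles is the deck transformation relation of \cite{SS}. What we add is that these ideas combine to a complete deduction of the $r$-spin case from the framed one.

\subsubsection*{Results not reproved in this paper}

The one deep input is the framed cobordism hypothesis of \cite{Ps}, a work on which \cite{CS} also builds. We use only its statement (Theorem~\ref{thm:framed}). The second equivalence above involves no bordisms. As in \cite{CS}, it is an instance of a general description of fixed points of circle actions from \cite{HV} (Theorem~\ref{thm:fixed}). Beyond this we use the definitions and basic properties recalled in Section~\ref{sec:framed}, and textbook topology.

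\section{Fully extended framed TQFTs}
\label{sec:framed}

In this section we fix notation, recall the bordism 2-categories, and state the framed cobordism hypothesis.

\subsection{Dualisability in symmetric monoidal 2-categories}

All 2-categories are weak. Symmetric monoidal 2-categories and their functors, transformations and modifications are as in \cite[Ch.\,2]{SP}; the last three form the 2-categories $\Fun(\mathcal A,\B)$. Following \cite{CS}, we write $\circ$, $\otimes$ and~$\btimes$ for vertical composition, horizontal composition and the monoidal product. Structure morphisms are suppressed in formulas. A transformation $f\colon\zz\lra\zz'$ has 1-morphism components~$f_a$ and invertible 2-morphism components $f_X\colon \zz'(X)\otimes f_a\lra f_b\otimes\zz(X)$ for $X\colon a\lra b$.

The left and right adjoints of a 1-morphism~$X$ are ${}^\dagger\!X$ and~$X^\dagger$. The unit $\eta\colon 1\lra X\otimes{}^\dagger\!X$ and counit $\varepsilon\colon{}^\dagger\!X\otimes X\lra 1$ satisfy the two Zorro moves, one of which is
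\begin{equation}
\label{eq:Zorro}
(1_X\otimes\varepsilon)\circ(\eta\otimes 1_X)=1_X\,.
\end{equation}

An object $\alpha\in\B$ is \textsl{fully dualisable} if it has a dual~$\alpha^\#$ whose evaluation $\ev_\alpha\colon\alpha\btimes\alpha^\#\lra\mathbf 1$ and coevaluation have left and right adjoints. Such objects, the equivalences between them and the 2-isomorphisms form the 2-groupoid $\core$. The \textsl{Serre automorphism} of~$\alpha$ is
\begin{equation}
\label{eq:Serre}
S_\alpha=(1_\alpha\btimes\ev_\alpha)\otimes(b_{\alpha,\alpha}\btimes 1_{\alpha^\#})\otimes(1_\alpha\btimes\ev_\alpha^\dagger)\,,
\end{equation}
where~$b$ is the braiding. An equivalence $X\colon\alpha\lra\beta$ can be moved through the three factors of~\eqref{eq:Serre} by the canonical isomorphism $\ev_\beta\otimes(X\btimes(X^\#)^{-1})\cong\ev_\alpha$, by the naturality of~$b$, and by the mate of the first isomorphism. This defines $S_X\colon X\otimes S_\alpha\lra S_\beta\otimes X$, and makes~$S$ a pseudonatural automorphism of the identity of $\core$, see \cite[Prop.\,2.8]{HV}.

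\subsection{The 2-categories of framed and \texorpdfstring{$\boldsymbol{r}$}{r}-spin bordisms}

Fix $r\geqslant 1$, and let $G\lra\GL_2^+$ be the connected $r$-fold cover. The group~$G$ deformation retracts onto the circle $\Spin_2^r$. An \textsl{$r$-spin structure} on a surface is a principal $G$-bundle~$P$ with an equivariant map~$q$ to the frame bundle. It determines an orientation, and~$q$ is a $\Z_r$-covering of the bundle of oriented frames. A framing induces an $r$-spin structure with trivialised bundle~$P$. Conversely, a section~$s$ of~$P$ gives a framing $q\circ s$, together with an isomorphism between~$P$ and the structure induced by this framing.

We use the symmetric monoidal bordism 2-categories
\[
\F:=\Bordfr\qquad\text{and}\qquad\Bordr
\]
of \cite{SP,Ps,CS}. Their objects and 1-morphisms are compact 0-manifolds and 1-dimensional bordisms, each with a germ of a surrounding surface (a halo) which carries the structure. Their 2-morphisms are structured surfaces with corners. The boundary of such a surface consists of the source, the target, and \textsl{side faces}, which are products of the source and target objects with an interval and carry the constant structure. Surfaces are identified up to diffeomorphism and homotopy of the structure, both relative to the boundary. Homotopic $r$-spin structures are isomorphic, since~$q$ is a covering. The monoidal product is~$\sqcup$, and passing to induced structures is a symmetric monoidal functor $\Lambda\colon\F\lra\Bordr$.

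We need three standard facts about~$\F$. For the first two see \cite[Ch.\,5]{Ps} and \cite[Ch.\,1]{DSS}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1}
Up to equivalence there are two framed points $\pp$ and~$\mm$. The point~$\pp$ is fully dualisable with dual~$\mm$. The evaluation $\ev\colon\pp\sqcup\mm\lra\varnothing$, the coevaluation and their adjoints are intervals, and the unit $1_\varnothing\lra\ev\otimes{}^\dagger\ev$ is a disc.
\item\label{F2}
The Serre automorphism~$S_+$ is isomorphic to the interval~$1_+$ with its framing multiplied by a loop that generates $\pi_1(\GL_2^+)$.
\item\label{F3}
The surface underlying an invertible 2-morphism between two intervals is a square. Indeed, glueing it to its inverse gives a square, which the common interval cuts into two discs.
\end{enumerate}

\subsection{The framed cobordism hypothesis}

\begin{theorem}[{\cite[Thm.\,8.1]{Ps}}]
\label{thm:framed}
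For every symmetric monoidal 2-category~$\B$, evaluation at~$\pp$ is an equivalence of 2-categories $\Fun(\F,\B)\lra\core$.
\end{theorem}

A functor $\zz\in\Fun(\F,\B)$ takes duality and adjunction data for~$\pp$ to such data for $\zz(\pp)$, which we use to form $S_{\zz(+)}$. For a monoidal transformation $f\colon\zz\lra\zz'$, the component $f_{\ev}$ identifies~$f_-$ with $(f_+^\#)^{-1}$, the component $f_{\ev^\dagger}$ is obtained from $f_\ev$ by taking the mate, and the component at the braiding is given by the naturality of~$b$. These are the three ingredients of~$S_{f_+}$. Hence we have the usual identifications (cf.\ \cite[Sect.\,5]{HV})
\begin{equation}
\label{eq:SerreNatural}
\zz(S_+)=S_{\zz(+)}\,,\qquad f_{S_+}=(S_{f_+})^{-1}\,.
\end{equation}

\section{Fully extended \texorpdfstring{$\boldsymbol{r}$}{r}-spin TQFTs}

In this section we prove the $r$-spin cobordism hypothesis. Section~\ref{subsec:fixed} recalls the homotopy fixed points. In Section~\ref{subsec:R} we replace $\Bordr$ by an equivalent 2-category which differs from~$\F$ only in its 2-morphisms. In Section~\ref{subsec:CH} we state its universal property and deduce the classification, and in Section~\ref{subsec:proof} we prove the universal property.

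\subsection{Homotopy fixed points}
\label{subsec:fixed}

\begin{theorem}[{\cite[Thm.\,4.3]{HV}}]
\label{thm:fixed}
Let the circle group act on a 2-groupoid~$\mathcal K$, with a generating loop acting by the pseudonatural automorphism~$A$ of $\Id_{\mathcal K}$. Then the homotopy fixed points are equivalent to the following 2-groupoid. Objects are pairs $(\alpha,\theta)$ with $\alpha\in\mathcal K$ and $\theta\colon A_\alpha\cong 1_\alpha$. The category of morphisms $(\alpha,\theta)\lra(\alpha',\theta')$ is the full subcategory of $\mathcal K(\alpha,\alpha')$ on those~$X$ for which
\begin{equation}
\label{eq:fixed}
(\theta'\otimes 1_X)\circ A_X=1_X\otimes\theta\,.
\end{equation}
\end{theorem}

In topological terms the reason is brief, cf.\ \cite[Thm.\,3.3]{Le}. Fixed points are sections of a fibration over $\mathbb{CP}^\infty$ whose fibre is the 2-type~$\mathcal K$. Cells of dimension at least~4 do not affect the space of sections, so one may restrict to $\mathbb{CP}^1$. There a section is a point of~$\mathcal K$ with a nullhomotopy of its orbit loop.

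A generating loop of $\SO_2$ acts on $\core$ by~$S$. The group $\Spin_2^r$ acts through the covering map, so its generating loop acts by~$S^r$. The 2-groupoid described in Theorem~\ref{thm:fixed} for $A=S^r$ is by definition $\FD(\core)$, and therefore
\begin{equation}
\label{eq:second}
\big[\core\big]^{\Spin_2^r}\cong\FD\big(\core\big)\,.
\end{equation}

\subsection{\texorpdfstring{$\boldsymbol{r}$}{r}-spin bordisms with framed boundary}
\label{subsec:R}

\begin{definition}
An \textsl{enlargement} of~$\F$ is a symmetric monoidal 2-category~$\E$ with a strict symmetric monoidal functor $j\colon\F\lra\E$ that is the identity on objects and 1-morphisms. The 2-morphisms in the image of~$j$ are called \textsl{framed}.
\end{definition}

We write~$\sqcup$ for the product of~$\E$ and usually omit~$j$. Note that distinct 2-morphisms of~$\F$ may become equal in~$\E$.

Every symmetric monoidal functor $\zz\colon\F\lra\B$ factors as $\F\lra\E_\zz\lra\B$, where~$\E_\zz$ is the enlargement whose 2-morphisms $X\lra Y$ are all 2-morphisms $\zz(X)\lra\zz(Y)$ in~$\B$. The operations $\otimes$ and~$\sqcup$ on them are transported from~$\B$ along the structure equivalences of~$\zz$. The structure 2-morphisms of~$\E_\zz$ are the images of those of~$\F$. They satisfy the coherence axioms because they do so in~$\F$, and they are natural because the axioms for~$\zz$ identify them with the structure 2-morphisms of~$\B$.

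We apply this to $\Lambda\colon\F\lra\Bordr$ and set
\[
\Rc:=\E_\Lambda\,.
\]
A 2-morphism of~$\Rc$ is thus an $r$-spin bordism~$\Sigma$ between framed 1-morphisms. Its bundle~$P$ comes with a section along all of~$\partial\Sigma$, and~$\Sigma$ is framed precisely if this section extends over~$\Sigma$.

\begin{lemma}
\label{lem:R}
The functor $\Rc\lra\Bordr$ is a symmetric monoidal equivalence.
\end{lemma}
\begin{proof}
It is fully faithful on 2-morphisms by construction. A $G$-bundle over a 0-manifold has a section. Since~$G$ is connected, any section over the boundary of a 1-manifold extends to the whole 1-manifold, and then to its halo. So the functor is essentially surjective on objects and on 1-morphisms. These properties characterise symmetric monoidal equivalences \cite[Thm.\,2.25]{SP}.
\end{proof}

Let~$K$ be a connected component of a 2-morphism of~$\Rc$. As $G\simeq S^1$, there is exactly one obstruction to extending the boundary section over~$K$, namely the relative Euler number
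\[
c(K)\in H^2\big(K,\partial K;\pi_1(G)\big)\cong\Z\,.
\]
It is additive under glueing along boundary arcs and circles.

By~\ref{F2}, $S_+^r$ is isomorphic to the interval~$I_+$ obtained from~$1_+$ by turning the framing~$r$ times. This $r$-fold turn lifts to a loop~$\ell$ in~$G$ that generates $\pi_1(G)$. Take the identity square of~$1_+$ and multiply its boundary section by~$\ell$ along the source edge. The result is a 2-morphism $I_+\lra 1_+$ in~$\Rc$, and doing the same along the target edge instead gives its inverse. We obtain a 2-isomorphism
\begin{equation}
\label{eq:vartheta}
\vartheta\colon S_+^r\lra 1_+\quad\text{in }\Rc\,,\qquad c(\vartheta^{\pm1})=\pm1\,,
\end{equation}
where the sign fixes our identification $\pi_1(G)\cong\Z$.

\subsection{The \texorpdfstring{$\boldsymbol{r}$}{r}-spin cobordism hypothesis}
\label{subsec:CH}

In Section~\ref{subsec:proof} we will show that~$\Rc$ arises from~$\F$ by freely adjoining the single 2-isomorphism~$\vartheta$:

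\begin{theorem}
\label{thm:free}
\begin{enumerate}[label=(\roman*)]
\item\label{free1}
Every 2-morphism of~$\Rc$ is built from framed 2-morphisms and~$\vartheta^{\pm1}$ using $\circ$, $\otimes$ and~$\sqcup$.
\item\label{free2}
For every enlargement~$\E$ and every 2-isomorphism $\theta\colon S_+^r\lra 1_+$ in~$\E$, the functor $j\colon\F\lra\E$ extends to a strict symmetric monoidal functor $\Phi\colon\Rc\lra\E$ with $\Phi(\vartheta)=\theta$.
\end{enumerate}
\end{theorem}

Together with~\eqref{eq:second} and Lemma~\ref{lem:R}, the following consequence is the theorem of the introduction.

\begin{theorem}
\label{thm:CH}
For every symmetric monoidal 2-category~$\B$, evaluation at~$\pp$ gives an equivalence
\[
\Fun(\Rc,\B)\lra\FD\big(\core\big)\,,\qquad\zz\longmapsto\big(\zz(\pp),\zz(\vartheta)\big)\,.
\]
\end{theorem}
\begin{proof}
Let $\zz,\zz'\in\Fun(\Rc,\B)$. The 2-categories $\Rc$ and~$\F$ have the same objects, 1-morphisms and structure morphisms. So a monoidal transformation $\zz\lra\zz'$ is the same as a monoidal transformation $f\colon\zz|_\F\lra\zz'|_\F$ whose components~$f_X$ are natural with respect to all 2-morphisms of~$\Rc$, and modifications over~$\Rc$ are the same as over~$\F$.

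The 2-morphisms for which naturality holds include the framed ones, and they are closed under $\circ$, $\otimes$, $\sqcup$ and inverses. By Theorem~\ref{thm:free}\ref{free1}, the only condition on~$f$ is therefore naturality with respect to~$\vartheta$. By~\eqref{eq:SerreNatural}, this is condition~\eqref{eq:fixed} for $X=f_+$ and $A=S^r$. That condition is invariant under isomorphisms of~$X$. Hence our functor is well-defined, and the equivalences of Hom categories in Theorem~\ref{thm:framed} restrict to show that it is an equivalence on Hom categories.

Now let $(\alpha,\theta')\in\FD(\core)$. By Theorem~\ref{thm:framed} there are $\zz\in\Fun(\F,\B)$ and an equivalence $X\colon\zz(\pp)\lra\alpha$. As~$X$ is an equivalence, there is a unique 2-isomorphism $\theta\colon S^r_{\zz(+)}\lra 1_{\zz(+)}$ satisfying~\eqref{eq:fixed}. We view it as a 2-isomorphism $S_+^r\lra 1_+$ in~$\E_\zz$. Theorem~\ref{thm:free}\ref{free2} gives a functor $\Rc\lra\E_\zz\lra\B$, which is sent to $(\zz(\pp),\theta)\cong(\alpha,\theta')$.
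\end{proof}

\subsection{Proof of the universal property}
\label{subsec:proof}

It remains to prove Theorem~\ref{thm:free}. Throughout, $(\E,\theta)$ is an enlargement with a 2-isomorphism $\theta\colon S_+^r\lra 1_+$. One such pair is $(\Rc,\vartheta)$.

We will repeatedly cut surfaces as follows. A compact subsurface~$W$ in the interior of a bordism $M\colon X\lra Y$ is a 2-morphism $1_\varnothing\lra\partial W$. The closure of its complement is a 2-morphism $M_0\colon X\sqcup\partial W\lra Y$, and
\begin{equation}
\label{eq:cut}
M=M_0\circ(1_X\sqcup W)\,.
\end{equation}

\subsubsection{Changing the framing}

\begin{lemma}
\label{lem:twist}
If two parallel 2-morphisms $M,M'$ of~$\F$ are equal in~$\Rc$, then they are equal in~$\E$.
\end{lemma}
\begin{proof}
For a framed circle~$C$, let $\tau_C\colon C\lra C$ be the identity cylinder $C\times[0,1]$ with its framing at height~$t$ multiplied by the rotation through the angle $2\pi rt$.

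\textsl{Step 1: It suffices to show that $\tau_C=1_C$ in~$\E$ for all~$C$.}
By assumption, $M$ and~$M'$ are given by two sections $s,s'$ of the bundle~$P$ of one $r$-spin surface, and these agree near the boundary. So $s'=s\cdot g$ for a map~$g$ to~$G$ which is~$1$ near the boundary. After a homotopy relative to the boundary, $g$ is a smooth map to the circle $\Spin_2^r$. The preimage of a regular value other than~$1$ is a finite disjoint union of circles in the interior. After a further homotopy, $g$ is~$1$ outside disjoint annuli around these circles, and runs once around $\Spin_2^r$ as one crosses an annulus.

Hence~$M'$ is obtained from~$M$ by turning the framing $\pm r$ times across each annulus. Cut out one such annulus $W\colon 1_\varnothing\lra C\sqcup C'$ as in~\eqref{eq:cut}. The change of framing replaces~$W$ by $(\tau_C^{\pm1}\sqcup 1_{C'})\circ W$, which has no effect in~$\E$ if $\tau_C=1_C$ there.

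\textsl{Step 2: A transformation that becomes trivial in~$\E$.}
By Theorem~\ref{thm:framed} with target~$\F$, there is a monoidal transformation $T\colon\Id_\F\lra\Id_\F$ with $T_+\cong S_+^r$. Its monoidal structure identifies $T_\varnothing$ with~$1_\varnothing$, so for a circle~$C$ the component~$T_C$ is an automorphism of~$C$.

The transformation $jT\colon j\lra j$ has component $S_+^r\cong 1_+$ at the point, by~$\theta$. By Theorem~\ref{thm:framed} with target~$\E$, there is thus an invertible monoidal modification $jT\lra 1_j$. Its component at~$\varnothing$ is the identification $T_\varnothing\cong1_\varnothing$, and so the modification axiom for the 1-morphism~$C$ reads $T_C=1_C$ in~$\E$.

\textsl{Step 3: We have $T_C=\tau_C^{\pm1}$ in~$\F$.}
Both $T_C$ and~$\tau_C$ commute with the cylinder of a homotopy of framings: the former by naturality, the latter by sliding the twist along the cylinder. So we may deform the framing of~$C$ and cut at two points to get $C=V\otimes U$, with intervals $U\colon\varnothing\lra\pp\sqcup\mm$ and $V\colon\pp\sqcup\mm\lra\varnothing$.

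We have $T_+\cong I_+$, and $T_-\cong(T_+^\#)^{-1}$ is also isomorphic to an interval~$I_-$. Identifying $T_{+\sqcup-}$ with $I_+\sqcup I_-$, we can write~$T_C$ as
\[
V\otimes U\xrightarrow{\;1_V\otimes T_U\;}V\otimes(I_+\sqcup I_-)\otimes U\xrightarrow{\;T_V\otimes 1_U\;}V\otimes U\,.
\]
By~\ref{F3}, $T_U$ and~$T_V$ are squares. If we forget the framings, this is therefore the same glueing of squares as for the identity transformation, where it yields~$1_C$. So~$T_C$ is the cylinder~$1_C$ with its framing multiplied by some map $h\colon C\times[0,1]\lra\GL_2^+$ which is~$1$ on the boundary.

Relative to the boundary, such a map is determined up to homotopy by its degree along any one path between the two boundary circles. Take the path that follows the side face of~$T_U$ over~$\pp$, then~$I_+$, then the side face of~$T_V$ over~$\pp$. On the side faces $h=1$, and along~$I_+$ it makes $\pm r$ turns. Hence $T_C=\tau_C^{\pm1}$.
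\end{proof}

\subsubsection{Punctured bordisms}

We now turn $\theta^{\pm1}$ into states on circles. By duality, the functor
\[
(-)^\flat:=\ev\otimes\big((-)\sqcup 1_-\big)\colon\E(\pp,\pp)\lra\E(\pp\sqcup\mm,\varnothing)
\]
is an equivalence. Put $E_0:=(1_+)^\flat$ and $E_1:=(S_+^r)^\flat$, so that $\theta^\flat\colon E_1\lra E_0$. Each~$E_i$ is the composite of~$\ev$ with an equivalence. By \ref{F1} and~\ref{F3} it has a left adjoint in~$\F$ which is an interval, and whose unit $\eta_i\colon 1_\varnothing\lra E_i\otimes{}^\dagger\!E_i$ is a disc. Let~$\varepsilon_i$ be the counit. We define two framed circles~$C_\pm$ and two 2-morphisms $e_\pm\colon 1_\varnothing\lra C_\pm$ in~$\E$ by
\begin{equation}
\label{eq:e}
\begin{aligned}
C_+&:=E_0\otimes{}^\dagger\!E_1\,,&\qquad e_+&:=(\theta^\flat\otimes 1)\circ\eta_1\,,\\
C_-&:=E_1\otimes{}^\dagger\!E_0\,,& e_-&:=\big((\theta^\flat)^{-1}\otimes 1\big)\circ\eta_0\,.
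\end{aligned}
\end{equation}
The Zorro move~\eqref{eq:Zorro} gives
\begin{equation}
\label{eq:recover}
(1_{E_0}\otimes\varepsilon_1)\circ(e_+\otimes 1_{E_1})=\theta^\flat\,.
\end{equation}
For the framed 2-morphism $\Pi:=1_{E_0}\otimes\varepsilon_1\otimes 1_{{}^\dagger\!E_0}\colon C_+\otimes C_-\lra E_0\otimes{}^\dagger\!E_0$ it follows that
\begin{equation}
\label{eq:pair}
\Pi\circ(e_+\otimes e_-)=(\theta^\flat\otimes 1)\circ e_-=\eta_0\,.
\end{equation}
Horizontal composition over the unit object~$\varnothing$ is naturally isomorphic to~$\sqcup$. So we may read $e_+\otimes 1_{E_1}$ as $1_{E_1}\sqcup e_+$, and $e_+\otimes e_-$ as $e_+\sqcup e_-$.

For a possibly empty word $w=w_1\dots w_n$ in the signs~$\pm$, put $C_w:=C_{w_1}\sqcup\dots\sqcup C_{w_n}$ and $e_w:=e_{w_1}\sqcup\dots\sqcup e_{w_n}$.

\begin{definition}
A \textsl{punctured bordism} from~$X$ to~$Y$ is a word~$w$ together with a 2-morphism $M\colon X\sqcup C_w\lra Y$ of~$\F$. The circles~$C_{w_i}$ are its \textsl{punctures}. Its \textsl{value} in $(\E,\theta)$ is
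\[
[M]_\theta:=M\circ(1_X\sqcup e_w)\colon X\lra Y\,.
\]
\end{definition}

\begin{lemma}
\label{lem:moves}
The following operations on punctured bordisms do not depend on $(\E,\theta)$.
\begin{enumerate}[label=(\roman*)]
\item\label{m1}
Punctured bordisms can be composed vertically, horizontally and monoidally, in such a way that their values compose by $\circ$, $\otimes$ and~$\sqcup$, respectively.
\item\label{m2}
The punctures can be reordered without changing the value.
\item\label{m3}
A pair of punctures $C_+,C_-$ can be added to any connected component without changing the value.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{m1} By the interchange law, $[M']_\theta\circ[M]_\theta=[M'\circ(M\sqcup 1_{C_{w'}})]_\theta$. If~$*$ is $\otimes$ or~$\sqcup$, we precompose $M*M'$ with the structure isomorphism
\[
(X*X')\sqcup C_w\sqcup C_{w'}\cong(X\sqcup C_w)*(X'\sqcup C_{w'})\,.
\]
This isomorphism is framed, and in~$\E$ it is natural in $C_w$ and~$C_{w'}$. Naturality with respect to $e_w$ and~$e_{w'}$ shows that the resulting value is $[M]_\theta*[M']_\theta$.

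\ref{m2} The braiding of $\E(\varnothing,\varnothing)$ is natural, and trivial on the common source~$1_\varnothing$ of $e_+$ and~$e_-$.

\ref{m3} Any two framings of a disc which induce the same orientation are homotopic. So after a homotopy, the given component contains a copy of the framed disc~$\eta_0$ in its interior. Write $M=M_0\circ(1\sqcup\eta_0)$ as in~\eqref{eq:cut}. By~\eqref{eq:pair}, the punctured bordism $M_0\circ(1\sqcup\Pi)$ has the same value as~$M$.
\end{proof}

\subsubsection{Filling the punctures}

In the case $(\E,\theta)=(\Rc,\vartheta)$ we write~$D_\pm$ for~$e_\pm$. By~\eqref{eq:e}, $D_\pm$ is a framed disc with a collar attached, and the collar consists of the square~$\vartheta^{\pm1}$ and framed strips. So~$D_\pm$ is an $r$-spin disc, and $c(D_\pm)=\pm1$ by~\eqref{eq:vartheta}. The value $[M]_\vartheta$ is the $r$-spin surface obtained by filling the punctures of~$M$ with these discs. If a component~$K$ of $[M]_\vartheta$ contains $n_\pm(K)$ of the discs~$D_\pm$, additivity gives
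\begin{equation}
\label{eq:count}
c(K)=n_+(K)-n_-(K)\,.
\end{equation}

Since a disc is simply connected, every orientation-preserving embedding of~$D_\pm$ into an $r$-spin surface lifts to an $r$-spin embedding. Any two lifts differ by an element of the deck group~$\Z_r$.

\begin{lemma}
\label{lem:exist}
Every 2-morphism~$\Sigma$ of~$\Rc$ equals $[M]_\vartheta$ for some punctured bordism~$M$.
\end{lemma}
\begin{proof}
In the interior of each component~$K$ of~$\Sigma$, embed $|c(K)|$ disjoint copies of $D_+$ or~$D_-$, according to the sign of $c(K)$. Cut them out as in~\eqref{eq:cut}. What remains of~$K$ is connected and has $c=0$, so its boundary section extends. Thus the remainder of~$\Sigma$ is framed.
\end{proof}

\begin{lemma}
\label{lem:unique}
If $M,M'$ are punctured bordisms from~$X$ to~$Y$ with $[M]_\vartheta=[M']_\vartheta$, then $[M]_\theta=[M']_\theta$.
\end{lemma}
\begin{proof}
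We identify $[M]_\vartheta$ and $[M']_\vartheta$ with one $r$-spin surface~$\Sigma$. Then $M$ and~$M'$ are the complements of two families of disjoint $r$-spin embeddings of discs~$D_\pm$ into the interior of~$\Sigma$.

By~\eqref{eq:count}, the difference $n_+(K)-n_-(K)$ is the same for both families in each component~$K$. Adding pairs by Lemma~\ref{lem:moves}\ref{m3}, we may assume that the numbers $n_\pm(K)$ themselves agree. Reordering by Lemma~\ref{lem:moves}\ref{m2}, we may assume that both families have the same word~$w$, and that their $i$-th discs lie in the same component for every~$i$.

Any two orientation-preserving embeddings of a finite disjoint union of discs into the interior of a connected oriented surface are related by an ambient isotopy that is constant near the boundary. (This is the disc theorem \cite[Ch.\,8, \S3]{Hi}, applied to one disc at a time.) So there is such an isotopy of~$\Sigma$ which carries the first family to the second as smooth embeddings. It acts on the oriented frame bundle, and hence lifts to the covering space~$P$.

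After this isotopy, corresponding $r$-spin embeddings can differ only by deck transformations. Now rotate one disc through~$2\pi$, by an isotopy supported in a slightly larger disc. This returns it to its original position, while a frame at its centre traverses a generator of $\pi_1(\GL_2^+)$. So its lift to~$P$ changes by a generator of~$\Z_r$, and such rotations remove all remaining differences.

We have found an $r$-spin diffeomorphism of~$\Sigma$ which is the identity near~$\partial\Sigma$ and carries the first family of embeddings to the second. Restricting it to the complements shows that the framed 2-morphisms $M,M'\colon X\sqcup C_w\lra Y$ are equal in~$\Rc$. By Lemma~\ref{lem:twist} they are equal in~$\E$, and hence so are their values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Part~\ref{free1} follows from Lemma~\ref{lem:exist} and the formulas~\eqref{eq:e} for~$D_\pm$.

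For part~\ref{free2}, let~$\Phi$ be the identity on objects and 1-morphisms, and set
\[
\Phi\big([M]_\vartheta\big):=[M]_\theta\,.
\]
By Lemmas~\ref{lem:exist} and~\ref{lem:unique}, this defines~$\Phi$ unambiguously on all 2-morphisms. By Lemma~\ref{lem:moves}\ref{m1}, it preserves $\circ$, $\otimes$ and~$\sqcup$. Bordisms without punctures show that it extends~$j$, so it also preserves all identities and structure 2-morphisms. Thus~$\Phi$ is a strict symmetric monoidal functor. Finally, \eqref{eq:recover} exhibits $\vartheta^\flat$ and~$\theta^\flat$ as the values of the same punctured bordism. Hence $\Phi(\vartheta)^\flat=\Phi(\vartheta^\flat)=\theta^\flat$, and so $\Phi(\vartheta)=\theta$.
\end{proof}

\begin{remark}
For $r=1$ we have $G=\GL_2^+$, and $\Bordr$ is the oriented bordism 2-category. The argument then derives the oriented cobordism hypothesis of \cite{He} from the framed one.
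\end{remark}

\begin{thebibliography}{HSV}

\bibitem[BD]{BD}
J.~Baez and J.~Dolan,
\textsl{Higher-dimensional algebra and topological quantum field theory},
J.\ Math.\ Phys.\ \textbf{36} (1995), 6073--6105.

\bibitem[CS]{CS}
N.~Carqueville and L.~Szegedy,
\textsl{Fully extended $r$-spin TQFTs},
arXiv:2107.02046.

\bibitem[DSS]{DSS}
C.~Douglas, C.~Schommer-Pries and N.~Snyder,
\textsl{Dualizable tensor categories},
arXiv:1312.7188.

\bibitem[Gu]{Gu}
S.~Gunningham,
\textsl{Spin Hurwitz numbers and topological quantum field theory},
Geom.\ Topol.\ \textbf{20} (2016), 1859--1907.

\bibitem[He]{He}
J.~Hesse,
\textsl{Group actions on bicategories and topological quantum field theories},
PhD thesis, Universit\"at Hamburg, 2017.

\bibitem[HSV]{HSV}
J.~Hesse, C.~Schweigert and A.~Valentino,
\textsl{Frobenius algebras and homotopy fixed points of group actions on bicategories},
Theory Appl.\ Categ.\ \textbf{32} (2017), 652--681.

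\bibitem[HV]{HV}
J.~Hesse and A.~Valentino,
\textsl{The Serre automorphism via homotopy actions and the cobordism hypothesis for oriented manifolds},
arXiv:1701.03895.

\bibitem[Hi]{Hi}
M.~Hirsch,
\textsl{Differential topology},
Graduate Texts in Mathematics \textbf{33}, Springer, 1976.

\bibitem[Le]{Le}
G.~Lee,
\textsl{The classification of two dimensional topological field theories},
arXiv:1403.7578.

\bibitem[Lu]{Lu}
J.~Lurie,
\textsl{On the classification of topological field theories},
arXiv:0905.0465.

\bibitem[Ps]{Ps}
P.~Pstr\k{a}gowski,
\textsl{On dualizable objects in monoidal bicategories, framed surfaces and the Cobordism Hypothesis},
arXiv:1411.6691.

\bibitem[SP]{SP}
C.~Schommer-Pries,
\textsl{The classification of two-dimensional extended topological field theories},
arXiv:1112.1000.

\bibitem[SS]{SS}
W.~Stern and L.~Szegedy,
\textsl{Topological field theories on open-closed $r$-spin surfaces},
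arXiv:2004.14181.

\end{thebibliography}

\end{document}
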